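\documentclass[letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{algorithm,algpseudocode}
\usepackage{thmtools,thm-restate}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\cP}{\mathcal{P}}
\newcommand{\ER}{Erd\H{o}s--R\'enyi}

\title{Generalized Poset Sorting by a Random Scan}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In generalized poset sorting (GPS), a hidden poset of width $k$ on $n$ elements must be recovered by comparing only pairs that are edges of a given query graph. The main theorem of [Jiang et al., ICALP 24] says that $\tilde O(nk^2)$ queries suffice with high probability on \ER{} query graphs, for every edge probability.

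We give a short proof of this theorem, which also improves the bound to $O(nk\log^3 n)$. The algorithm scans the edges in random order and queries those whose answers are not yet forced. It never errs, and it needs to know neither the width nor the edge probability. The same algorithm, with one change in the analysis, gives the $\tilde O(nk)$ bound of Jiang et al.\ for complete bipartite query graphs. The only outside results we use are Dilworth's theorem and a Chernoff bound.
\end{abstract}

\section{Introduction}

We revisit the \emph{generalized poset sorting} problem (GPS) of Jiang, Wang, Zhang and Zhang~\cite{JWZZ24}. An instance consists of a known \emph{query graph} $G=(V,E)$ on $n$ vertices and a hidden poset $\cP=(V,\prec)$ of width $k$. Querying an edge $uv$ tells whether $u\prec v$, $v\prec u$, or the two are incomparable ($u\nsim v$). The task is to identify $\cP$, and the cost is the number of queries.

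Two special cases have a longer history. If $G$ is complete, the problem is \emph{poset sorting}~\cite{FT88}, whose query complexity is $\Theta(nk+n\log n)$~\cite{DKM11}. If $\cP$ is a total order, it is \emph{generalized sorting}~\cite{HKK11}. There, $O(n\log(np))$ queries suffice on \ER{} graphs with edge probability $p$~\cite{KN21}, and recent work has reached $O(n\log^4 n)$~\cite{KPS26} and then $O(n\log n)$~\cite{DM26,BF26} on all graphs.

\paragraph{Our focus.}
For general posets, Jiang et al.\ proved a bound of $\tilde O(nk^2)$ on \ER{} graphs and a bound of $\tilde O(nk)$ on complete bipartite graphs~\cite[Theorems 1 and 2]{JWZZ24}.\footnote{The notation $\tilde O$ hides powers of $\log n$. Theorem numbers refer to the arXiv version.} We know of no other proof of either result. Their argument first reduces GPS to finding a linear extension. It then reduces that problem to partitioning around a pivot, through a width-sensitive analysis of a ternary quicksort. Finally, it builds a partition algorithm for each graph family. On \ER{} graphs this is a breadth-first search that skips vertices, with separate probabilistic analyses for correctness and cost. We replace all of these steps by one rule:
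\begin{quote}
\emph{Scan the edges in random order, and query an edge only if the earlier answers do not force its answer.}
\end{quote}

\paragraph{Technical challenges.}
Skipping comparisons that follow by transitivity is an old idea (see Section~\ref{sec:related}). Two obstacles separate it from a near-linear bound for posets.
\begin{itemize}
\item \textbf{Incomparable edges.} A directed path certifies that two elements are comparable, but most edges may join incomparable elements. These edges need a certificate too.
\item \textbf{Short paths come too late.} In a total order, two elements at distance $d$ are likely to be joined by a directed path of two sampled edges only when the sample has density about $d^{-1/2}$. Summing over all pairs gives $n^{3/2}$. We need density about $1/d$, and hence longer paths.
\end{itemize}

\subsection{Our Results}

We call the rule above \textsc{RandomScan} (Algorithm~\ref{alg:scan}). It runs in polynomial time and takes only $G$ as input. The models are those of~\cite{JWZZ24} and are recalled in Section~\ref{sec:models}. Throughout, $c\ge1$ is an arbitrary constant.

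\begin{restatable}[\ER{} Graphs]{theorem}{ThmER}\label{thm:er}
For every poset of width $k$ and every $0<p\le1$, \textsc{RandomScan} recovers the poset from an \ER{} query graph with edge probability $p$. With probability at least $1-n^{-c}$ it makes $O(nk\log^3 n)$ queries, where the implied constant depends only on $c$.
\end{restatable}

This contains the main theorem of~\cite{JWZZ24} and saves a factor of $k$. Since $\Omega(nk)$ queries are necessary when $p=1$~\cite{DKM11}, a bound valid for all $p$ can be improved only in its logarithmic factors.

\begin{restatable}[Complete Bipartite Graphs]{theorem}{ThmBip}\label{thm:bip}
On every GPS instance of width $k$ with a complete bipartite query graph, \textsc{RandomScan} recovers the poset. With probability at least $1-n^{-c}$ it makes $O(nk\log^3 n)$ queries.
\end{restatable}

This is Theorem 2 of~\cite{JWZZ24}. That paper also has results on weighted sorting and on arbitrary graphs with only comparable edges, which we do not treat.

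\subsection{Technical Overview}

Cover the poset by $k$ chains. A vertex $u$ cuts each chain into at most three segments: the elements below $u$, those incomparable with $u$, and those above $u$. Suppose we know that $a\preceq v\preceq b$, and that $a$ and $b$ have the same relation to $u$. Then $v$ has that relation to $u$ as well. This holds for all three relations, so incomparable edges need no separate treatment.

If $v$ lies at depth $d$ inside its segment, such a certificate consists of two paths from $u$ to $v$, one going up the segment and one going down. A greedy argument finds both among random pairs of density $O(\log^2 n/d)$. So, apart from the at most $nk$ cover pairs, the pair $uv$ is queried with probability $O(\log^2 n/d)$. For each $u$ there are at most $6k$ vertices at each depth. A harmonic sum then finishes the proof, as in the textbook analysis of quicksort. The chains appear only in the analysis.

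\subsection{Related Work}\label{sec:related}

The closest algorithm we know is due to Chakrabarti, Ghosh, McGregor and Vorotnikova~\cite[Section 5.2]{CGMV20}. They maintain the transitive reduction of a randomly ordered stream consisting of a planted Hamiltonian path and random forward edges. By separating short edges from long ones, they obtain a space bound that is $\tilde O(n^{3/2})$ at the worst density. Banerjee and Richards~\cite{BR15}, following work on sorting in two rounds, combine random sampling with transitive closure to sort under forbidden comparisons. In both settings every edge is comparable. The optimal algorithms of~\cite{DM26,BF26} concern total orders and use a different method, based on predicting edge directions and repairing the errors.

Several of our ingredients are known. Requesting a label only when the consistent hypotheses disagree is the selective sampling rule of Cohn, Atlas and Ladner~\cite{CAL94}. Cutting a chain into three segments underlies the binary searches in~\cite{FT88,DKM11,JWZZ24}, and~\cite{JWZZ24} also uses alternating chains in the bipartite case. Lemma~\ref{lem:path} is a crude form of known estimates on reachability in random acyclic digraphs~\cite{BE84,SCC93}; we include a direct proof. Our contribution is to combine these ideas, through the two-path certificate and the count by depth, into a proof for posets.

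\section{Preliminaries}

We assume $n\ge3$ and write $H=\sum_{i=1}^n 1/i=O(\log n)$. The \emph{width} $k$ of $\cP$ is the size of a largest antichain. Two elements $u\prec v$ form a \emph{cover pair} if no $w$ satisfies $u\prec w\prec v$. For a fixed $v$, the elements $u$ with this property form an antichain, so there are at most $nk$ cover pairs. We use two standard results.
\begin{itemize}
\item \emph{Dilworth's theorem}~\cite{Dil50}. A finite poset of width $k$ is a union of $k$ chains.
\item \emph{Chernoff bound.} If $X$ is a sum of independent $0/1$ variables and $\mu\ge\mathbb{E}X$, then $\Pr[X\ge2\mu]\le e^{-\mu/3}$.
\end{itemize}

\subsection{Models}\label{sec:models}

\paragraph{Query graphs in GPS.}
Let $\vec G$ be the digraph with an arc $u\to v$ for each edge $uv\in E$ with $u\prec v$. Every instance comes with the promise that $\cP$ is the reachability order of $\vec G$. Equivalently, every cover pair is an edge of $G$.

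\paragraph{\ER{} query graphs.}
The poset is fixed first. Every cover pair is an edge, and every other pair is an edge independently with probability $p$.\footnote{The cover pairs form the base graph of~\cite{JWZZ24}, that is, the minimal acyclic digraph whose reachability order is $\cP$.} The algorithm is not told which edges are cover pairs. Probabilities are over both $G$ and the algorithm's random choices.

\paragraph{Complete bipartite query graphs.}
Here $V$ is partitioned into sides $A$ and $B$, and the edges are all pairs with one end on each side. In this model we set $p=1$.

\medskip
To treat the two models together, we call a pair a \emph{candidate} if it can be an edge. Thus all pairs are candidates in the first model, and the pairs between $A$ and $B$ are candidates in the second.

\section{A Random-Order Framework for Generalized Poset Sorting}

This section gives the algorithm and reduces its analysis to finding paths in a random graph. A set $F$ of pairs \emph{determines} a pair $uv$ if every poset on $V$ that agrees with $\cP$ on the pairs of $F$ also agrees with $\cP$ on $uv$. Any superset of $F$ then determines $uv$ too.

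\begin{algorithm}[h]
\caption{\textsc{RandomScan}$(G)$}\label{alg:scan}
\begin{algorithmic}[1]
\For{each edge $e\in E$, in uniformly random order}
  \If{all posets on $V$ consistent with the recorded answers give the same answer on $e$}\label{line:test}
    \State record that answer
  \Else
    \State query $e$ and record the answer
  \EndIf
\EndFor
\State \textbf{return} the transitive closure of the recorded relations $u\prec v$
\end{algorithmic}
\end{algorithm}

\subsection{Correctness}

\begin{lemma}[Correctness]\label{lem:correct}
\textsc{RandomScan} always returns $\cP$. It queries an edge exactly when the preceding edges do not determine it.
\end{lemma}

\begin{proof}
By induction, $\cP$ is always among the posets considered in line~\ref{line:test}, so every recorded answer is true. This gives the second claim. At the end the algorithm knows all of $\vec G$, whose reachability order is $\cP$.
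\end{proof}

The test in line~\ref{line:test} takes polynomial time. A list of answers is consistent with some poset if and only if its relations $u\prec v$ form an acyclic digraph in which no directed path joins a pair declared incomparable. It suffices to check this for each of the three possible answers on $e$.

\subsection{Efficiency}

\paragraph{Depth.}
By Dilworth's theorem, we can cover $V$ by $k$ chains. Extend each to a maximal chain, so that its consecutive elements form cover pairs. The extended chains may overlap. For each vertex $v$, fix one of them that contains $v$ and call it $C(v)$.

A vertex $u$ cuts each chain into at most three \emph{segments} of consecutive elements: those below $u$, those incomparable with $u$, and those above $u$. The vertex $u$ itself belongs to no segment. For $v\ne u$, the \emph{depth} $d(u,v)\ge1$ is the position of $v$ in its segment of $C(v)$, counted from the nearer end. There are at most $3k$ segments, and each has at most two elements at any depth. Hence
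\begin{equation}\label{eq:sum}
\sum_{v\ne u}\frac1{d(u,v)}\le 6kH\qquad\text{for every }u\in V.
\end{equation}

\paragraph{Certificates.}
Let $d=d(u,v)$. The segment of $v$ contains $d$ consecutive elements $a_1\prec\dots\prec a_d=v$ and $d$ consecutive elements $b_1\succ\dots\succ b_d=v$. We call
\[
(u,a_1,\dots,a_d)\qquad\text{and}\qquad(u,b_1,\dots,b_d)
\]
the two \emph{routes} of $(u,v)$. A set $F$ of pairs \emph{traverses} a sequence $(x_0,\dots,x_d)$ if it contains a path from $x_0$ to $x_d$ along which the indices increase. The path may skip elements.

\begin{lemma}[Two Paths Determine a Pair]\label{lem:cert}
If $F$ traverses both routes of $(u,v)$, then $F$ determines $uv$.
\end{lemma}

\begin{proof}
Let $a$ and $b$ be the vertices that follow $u$ on the paths through the first and second route. Consider any poset that agrees with $\cP$ on $F$. In this poset $a\preceq v\preceq b$, and both $a$ and $b$ have the relation to $u$ that $v$ has in $\cP$. If both are above $u$, then $u\prec a\preceq v$. If both are below $u$, then $v\preceq b\prec u$. If both are incomparable with $u$, then so is $v$, because $u\prec v$ would give $u\prec b$, and $v\prec u$ would give $a\prec u$.
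\end{proof}

\paragraph{Arrival times.}
Generate the scan order by giving each edge $e$ an independent uniform time $t_e\in[0,1]$, and put $t_e=\infty$ for non-edges. The variables $t_e$ are independent across all pairs. For $0<\tau\le1$, let $F_\tau=\{e:t_e\le\tau\}$. A cover pair lies in $F_\tau$ with probability $\tau\ge p\tau$, and any other candidate does so with probability $p\tau$.

\begin{lemma}[Paths to Query Complexity]\label{lem:main}
Suppose that for every candidate $uv$, each route $R$ of $(u,v)$, and every $0<\tau\le1$,
\begin{equation}\label{eq:hyp}
\Pr[F_\tau\text{ does not traverse }R]\le n\exp\Bigl(-\frac{p\tau\, d(u,v)}{8H}\Bigr).
\end{equation}
Then \textsc{RandomScan} makes $O(nk\log^3n)$ queries with probability at least $1-n^{-c}$.
\end{lemma}

\begin{proof}
The cover pairs account for at most $nk$ queries. Write every other candidate as $e=uv$, with its ends in an arbitrary fixed order, and give it the deadline
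\[
\tau_e=\frac{8\lambda H}{p\,d(u,v)},\qquad\text{where }\lambda=(c+4)\ln n.
\]
Call $e$ \emph{early} if $t_e\le\tau_e$, and \emph{late} if $\tau_e<t_e\le1$.

\emph{Late edges are not queried.} The pair $e$ can be late only if $\tau_e<1$. In that case, \eqref{eq:hyp} and Lemma~\ref{lem:cert} show that $F_{\tau_e}$ determines $e$ except with probability at most $2ne^{-\lambda}$. If it does and $e$ is late, then all of $F_{\tau_e}$ precedes $e$ in the scan, so $e$ is not queried. By a union bound over at most $n^2/2$ pairs, the probability that some late edge is queried is at most $n^3e^{-\lambda}=n^{-c-1}$.

\emph{Early edges are few.} The deadlines are not random, so the pairs are early independently, each with probability at most $p\tau_e=8\lambda H/d(u,v)$. By~\eqref{eq:sum}, the expected number of early edges is at most $\mu:=48\lambda nkH^2$. By the Chernoff bound, there are fewer than $2\mu$ of them except with probability at most $e^{-\mu/3}\le n^{-c-1}$.

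With probability at least $1-2n^{-c-1}\ge1-n^{-c}$, the number of queries is therefore at most $nk+2\mu=O(nk\log^3n)$.
\end{proof}

\section{Paths in \ER{} Query Graphs}

\ThmER*

It remains to verify~\eqref{eq:hyp}. We grow a tree from the first vertex of a route. The more vertices the tree has, the fewer new vertices we must inspect to extend it, and eventually a single prescribed vertex is enough.

\begin{lemma}\label{lem:path}
Let $x_0,\dots,x_d\in V$ be distinct. Suppose that $F$ contains each pair of them independently with probability at least $q$. Then $F$ fails to traverse $(x_0,\dots,x_d)$ with probability at most $n\exp(-qd/(2H))$.
\end{lemma}

\begin{proof}
Put $s=d/H$ and $r=\lfloor s\rfloor\le n$. We may assume $s\ge1$, since otherwise the claimed bound $ne^{-qs/2}$ exceeds $1$. As $\sum_{i\le r}\lfloor s/i\rfloor\le sH=d$, we can cut a suffix of $x_1,\dots,x_d$ into consecutive blocks $X_1,\dots,X_r$ with
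\[
|X_i|=\lfloor s/i\rfloor\ge \frac{s}{2i}.
\]
Since $r\le s<2r$, the last block is $X_r=\{x_d\}$.

Let $w_0=x_0$. For $i=1,\dots,r$, let $w_i$ be the first vertex of $X_i$ that is joined in $F$ to one of $w_0,\dots,w_{i-1}$, and stop with failure if there is none. Step $i$ examines $i|X_i|\ge s/2$ pairs. Each has an end in $X_i$, so none was examined before. Given the earlier steps, step $i$ thus fails with probability at most $(1-q)^{s/2}\le e^{-qs/2}$.

With probability at least $1-ne^{-qs/2}$, no step fails. Then, by induction, every $w_i$ is reached from $x_0$ by a path with increasing indices. This includes $w_r=x_d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:er}]
Every pair lies in $F_\tau$ independently with probability at least $p\tau$. So Lemma~\ref{lem:path} with $q=p\tau$ gives~\eqref{eq:hyp}, and the theorem follows from Lemmas~\ref{lem:correct} and~\ref{lem:main}.
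\end{proof}

\section{Paths in Complete Bipartite Query Graphs}

\ThmBip*

The only change is that the blocks must be taken from alternate sides.

\begin{lemma}\label{lem:bip}
Let $x_0,\dots,x_d\in V$ be distinct, with $x_0\in A$, $x_d\in B$, and $x_1,\dots,x_d$ alternating between the sides. Suppose that $F$ contains each pair between $A$ and $B$ independently with probability at least $q$. Then $F$ fails to traverse $(x_0,\dots,x_d)$ with probability at most $n\exp(-qd/(8H))$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:bip}]
Let $uv$ be an edge, and name the sides so that $u\in A$ and $v\in B$. Consecutive elements of $C(v)$ form cover pairs. These are edges of $G$, so $C(v)$ alternates between the sides. Hence Lemma~\ref{lem:bip}, with $F=F_\tau$ and $q=p\tau$, applies to both routes of $(u,v)$ and gives~\eqref{eq:hyp}. Now apply Lemmas~\ref{lem:correct} and~\ref{lem:main}.
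\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:bip}]
Put $s=d/(2H)$. We may assume $s\ge3$, since otherwise the claimed bound $ne^{-qs/4}$ exceeds $1$. Let $r$ be the largest odd integer with $r\le s$. Then $s<r+2\le2r$.

Cut a suffix of $x_1,\dots,x_d$ into consecutive pieces of lengths $2\lfloor s/i\rfloor$ for $i=1,\dots,r$. Their total length is at most $2sH=d$. Let $X_i$ be the part of the $i$th piece that lies in $B$ if $i$ is odd, and in $A$ if $i$ is even. Then $|X_i|=\lfloor s/i\rfloor$ and $X_r=\{x_d\}$.

Choose $w_0=x_0$ and $w_i\in X_i$ as in Lemma~\ref{lem:path}. These vertices alternate between the sides, so at least $i/2$ of $w_0,\dots,w_{i-1}$ lie on the side opposite to $X_i$. Step $i$ therefore examines at least $(i/2)|X_i|\ge s/4$ new pairs between $A$ and $B$, and it fails with conditional probability at most $e^{-qs/4}$. If none of the $r\le n$ steps fails, then $w_r=x_d$ is reached from $x_0$ by a path with increasing indices.
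\end{proof}

\begin{remark}
The proof does not use $p=1$. So Theorem~\ref{thm:bip} also holds when each edge of the complete bipartite graph, other than the cover pairs, is kept independently with any probability $0<p\le1$.
\end{remark}

\begin{thebibliography}{CGMV20}

\bibitem[BE84]{BE84}
A.~Barak and P.~Erd\H{o}s.
On the maximal number of strongly independent vertices in a random acyclic directed graph.
\emph{SIAM J. Algebraic Discrete Methods}, 5(4):508--514, 1984.

\bibitem[BF26]{BF26}
S.~Behnezhad and S.~Ferrante.
Optimal generalized sorting in polynomial time.
arXiv:2612.27929, 2026.

\bibitem[BR15]{BR15}
I.~Banerjee and D.~Richards.
Sorting under $1$-$\infty$ cost model.
arXiv:1508.03698, 2015.

\bibitem[CAL94]{CAL94}
D.~Cohn, L.~Atlas, and R.~Ladner.
Improving generalization with active learning.
\emph{Machine Learning}, 15(2):201--221, 1994.

\bibitem[CGMV20]{CGMV20}
A.~Chakrabarti, P.~Ghosh, A.~McGregor, and S.~Vorotnikova.
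Vertex ordering problems in directed graph streams.
In \emph{SODA}, 2020. arXiv:2105.08215.

\bibitem[Dil50]{Dil50}
R.~P. Dilworth.
A decomposition theorem for partially ordered sets.
\emph{Annals of Mathematics}, 51(1):161--166, 1950.

\bibitem[DKM$^+$11]{DKM11}
C.~Daskalakis, R.~M. Karp, E.~Mossel, S.~J. Riesenfeld, and E.~Verbin.
Sorting and selection in posets.
\emph{SIAM J. Comput.}, 40(3):597--622, 2011.

\bibitem[DM26]{DM26}
M.~Daliri and L.~Mackey.
Optimal generalized sorting.
arXiv:2612.06291, 2026.

\bibitem[FT88]{FT88}
U.~Faigle and G.~Tur\'an.
Sorting and recognition problems for ordered sets.
\emph{SIAM J. Comput.}, 17(1):100--113, 1988.

\bibitem[HKK11]{HKK11}
Z.~Huang, S.~Kannan, and S.~Khanna.
Algorithms for the generalized sorting problem.
In \emph{FOCS}, pages 738--747, 2011.

\bibitem[JWZZ24]{JWZZ24}
S.~H.-C. Jiang, W.~Wang, Y.~Zhang, and Y.~Zhang.
Algorithms for the generalized poset sorting problem.
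In \emph{ICALP}, LIPIcs 297, article 92, 2024. arXiv:2304.01623.

\bibitem[KN21]{KN21}
W.~Kuszmaul and S.~Narayanan.
Stochastic and worst-case generalized sorting revisited.
In \emph{FOCS}, pages 1056--1067, 2021.

\bibitem[KPS26]{KPS26}
Khanna, Putterman, and Song, 2026.
Result as reported in~\cite{BF26,DM26}.

\bibitem[SCC93]{SCC93}
K.~Simon, D.~Crippa, and F.~Collenberg.
On the distribution of the transitive closure in a random acyclic digraph.
In \emph{ESA}, LNCS 726, 1993.

\end{thebibliography}
\end{document}
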